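\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{applem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cu}{\Sigma}
\newcommand{\tcu}{\tilde{\Sigma}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Bbo}{\mathbf{B}^\circ}
\newcommand{\tfr}{\mathfrak{t}}
\newcommand{\VH}{\mathsf{V}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\Aut}{Aut}
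\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Generic Torelli theorems for Hitchin systems]{Generic Torelli theorems for Hitchin systems via Seiberg--Witten periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regular fibers of a $G$-Hitchin system are generalized Prym varieties of cameral curves, and Langlands dual groups have isogenous fibers.
We prove a converse.
For every simple complex Lie group and every curve of genus at least two, the isogeny class of a very general Hitchin fiber determines its point in the Hitchin base up to scalings, automorphisms of the curve and symmetries of the Weyl group.
In particular, the generic Torelli theorem holds for all these Hitchin systems.
Among Hitchin systems of genus at least four that are not of type $\mathrm{A}_1$ or $\mathrm{A}_2$, the isogeny class also determines the curve and, up to Langlands duality, the Lie algebra.
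The proof recovers the Seiberg--Witten differential from the variation of Hodge structures and then uses its periods as coordinates across the discriminant.
\end{abstract}

\maketitle

\section{Introduction}
A family of polarized abelian varieties satisfies the \emph{generic Torelli theorem} if a general member determines its parameter up to the evident symmetries of the family.
It satisfies this theorem \emph{up to isogeny} if the isogeny class of a very general member is already enough.
As usual, very general means outside a countable union of proper closed subvarieties.

The classical examples are Jacobians and Prym varieties.
Jacobians of genus at least four have the stronger property by Bardelli--Pirola \cite{BP}, and it persists along subvarieties of small codimension in the moduli space of curves \cite{MNP}.
For Prym varieties of double coverings, the generic Torelli theorem was proved, apart from small cases, in \cite{FS} for \'etale coverings and in \cite{MP} for ramified ones.
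If there are at least six branch points, then the Prym map is injective \cite{NO}.

Hitchin systems give such families for every Dynkin diagram.
Let $\cu$ be a smooth complex projective curve of genus $g\geq 2$ with canonical bundle $K$.
Let $G$ be a simple complex Lie group of rank $r$ with Cartan subalgebra $\tfr$ and Weyl group $W$.
The moduli space of $G$-Higgs bundles on $\cu$ is fibered over the Hitchin base\footnote{The $d_i$ are the degrees of the basic invariants of $W$, see Appendix \ref{app}.}
\begin{equation*}
\Bb(\cu,G)=H^0(\cu,K\times_{\C^*}\tfr/W)\cong\bigoplus_{i=1}^r H^0(\cu,K^{d_i}).
\end{equation*}
For $b$ in a dense open subset $\Bbo(\cu,G)$, the components of the fiber are torsors for an abelian variety $P_G(b)$.
It is a generalized Prym variety of the cameral curve $\tcu_b$, which is a $W$-Galois covering of $\cu$ (\cite{Hit}, \cite{Fal}, \cite{DG}).

Torelli theorems for the \emph{total space} of a Hitchin system are known (\cite{BG}, \cite{BGH}).
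We are concerned with what a \emph{single fiber} remembers.
For $SL(2,\C)$ and the symplectic groups, the fibers are Prym varieties of ramified double coverings, so that \cite{NO} recovers these coverings from the polarized fibers as soon as there are six branch points.
This gives no information on isogenies or on the exceptional groups.
Nor would a generic Torelli theorem for the Hurwitz space of $W$-coverings settle the question, because cameral curves are special points of that space.

Some isogenies are always present.
We call $(\cu,G,b)$ and $(\cu',G',b')$ \emph{equivalent} if there are an isomorphism $\sigma:\cu\to\cu'$ and a linear isomorphism $\psi:\tfr\to\tfr'$ with
\begin{equation}\label{eq:equiv}
\psi W\psi^{-1}=W',\qquad \sigma^*b'=\psi(b).
\end{equation}
Scalings of the Hitchin base correspond to scalar $\psi$.
The existence of $\psi$ means that the Lie algebras of $G$ and $G'$ are isomorphic or Langlands dual.
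Equivalent triples have the same cameral curve and isogenous fibers.
The duality of Donagi--Pantev \cite{DP} is of this form.
Our main result says that a very general fiber is isogenous to no other Hitchin fibers.

\begin{introthm}[= Theorem \ref{thm:main}]\label{Thm1}
Let $\cu$ be any curve of genus at least two and $G$ any simple complex Lie group.
\begin{enumerate}[label=\alph*)]
\item Fix a second such pair $(\cu',G')$, possibly equal to $(\cu,G)$.
Let $b\in\Bb(\cu,G)$ be very general and $b'\in\Bbo(\cu',G')$ arbitrary.
Then $P_G(b)$ is isogenous to $P_{G'}(b')$ if and only if $(\cu,G,b)$ and $(\cu',G',b')$ are equivalent.
\item For very general $b$, the same conclusion holds simultaneously for all curves $\cu'$ of genus at least four, all simple groups $G'$ not of type $\mathrm{A}_1$ or $\mathrm{A}_2$, and all $b'\in\Bbo(\cu',G')$.
\end{enumerate}
\end{introthm}

The curve $\cu$ is not assumed to be general.
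Let $N(W)$ be the normalizer of $W$ in $GL(\tfr)$.
The finite group $N(W)/\C^*W$ is listed in (\ref{eq:table}).

\begin{introcor}[= Corollary \ref{cor:period}]\label{Cor2}
The period map of the Hitchin system is an immersion on the orbifold $\Bbo(\cu,G)/\C^*$.
Its general fiber lies in one orbit of $\Aut(\cu)\times N(W)/\C^*W$.
\end{introcor}

For example, the period map of the $\mathrm{E}_6$-, $\mathrm{E}_7$- or $\mathrm{E}_8$-Hitchin system of a curve without automorphisms is birational onto its image.
We do not prove injectivity at every point, and we do not know if the restrictions on $(\cu',G')$ in part b) are necessary.

The main tool is the Seiberg--Witten differential $\lambda$, the tautological $\tfr$-valued $1$-form on the cameral curves.
It is a section of the variation of Hodge structures (VHS) $\VH$ of the Hitchin system, and $v\mapsto\nabla_v\lambda$ identifies $T\Bbo$ with $F^1\VH$ (\cite[Proposition 8.2]{HHP}).
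In Beck's terminology \cite{Beck}, it is an abstract Seiberg--Witten differential.
The proof has three steps:
\begin{enumerate}[label=\roman*)]
\item
Recover the line $\C\lambda$ from $\VH$.
It is the common kernel of the Kodaira--Spencer maps.
Outside the types $\mathrm{A}_1$ and $\mathrm{A}_2$, we show in Section \ref{s:inf} that every non-zero Kodaira--Spencer map has rank at least $4g-6$.
For $g\geq4$ this exceeds the number $3g-3$ of moduli of the curve, which is why the curve may vary in part b).
\item
Show that a family of isogenies comes from an isomorphism of Hitchin bases.
By i), it gives a multivalued algebraic map between the bases that preserves the periods of $\lambda$.
The local study in Section \ref{s:local} shows that this map is unbranched in codimension one.
Since the bases are affine spaces, it is single-valued, see Section \ref{ss:corr}.
\item
Show that this isomorphism has the form (\ref{eq:equiv}), see Section \ref{ss:reconstruct}.
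The curve is read off from the tangent hyperplanes of the discriminant.
This use of the Hitchin discriminant goes back to \cite{HR} and \cite{BGM} in type $\mathrm{A}$.
\end{enumerate}
Section \ref{s:vhs} collects what we need on cameral curves and the Donagi--Markman cubic.
The main results are assembled in Section \ref{s:final}, and Appendix \ref{app} contains the facts on discriminants of Weyl groups.

\section{Hodge structures of Hitchin fibers}\label{s:vhs}
The material of this section is known.
We include short proofs because we need the local descriptions later.
Objects attached to a second pair $(\cu',G')$ always carry a prime.

\subsection{Cameral curves}
Let $\Phi$ be the root system of $G$, $\Lambda$ the coroot lattice and $\tfr_\Q=\Lambda\otimes\Q$.
We identify $\tfr$ with its dual by a $W$-invariant form $(\cdot,\cdot)$ that is rational and positive definite on $\tfr_\Q$.
Fix basic invariants $u_1,\dots,u_r$ of degrees $2=d_1\leq\dots\leq d_r=h$, with $u_1(y)=\frac12(y,y)$.
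Let $\Delta\in\C[u_1,\dots,u_r]$ be the discriminant, normalized as in Appendix \ref{app}.

Write $\Bb=\Bb(\cu,G)$ and $n=\dim\Bb$.
The group $\C^*$ acts on $H^0(\cu,K^{d_i})$ with weight $d_i$.
For $b=(b_1,\dots,b_r)\in\Bb$, the cameral curve is
\begin{equation*}
p:\tcu_b=\{y\in K\otimes\tfr~|~u_i(y)=b_i \text{ for all } i\}\to\cu .
\end{equation*}
Its tautological $\tfr$-valued $1$-form is denoted by $\lambda=\lambda_b$.
For $c\in\C^*$, multiplication by $c$ identifies $\tcu_b$ with $\tcu_{c\cdot b}$, and then $\lambda_{c\cdot b}=c\lambda_b$.
After trivializing $K$ near $x\in\cu$, we regard $b(x)$ as a point of $\tfr/W$.

Let $\Bbo\subset\Bb$ be the dense open subset where $\Delta(b)\in H^0(\cu,K^{|\Phi|})$ has only simple zeros.
For $b\in\Bbo$, the curve $\tcu_b$ is smooth.
The covering $p$ is branched over the set $\Br$ of the $|\Phi|(2g-2)$ zeros of $\Delta(b)$, and each inertia group is generated by a reflection.
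By Chevalley's theorem, $p_*\Oo$ is the direct sum of $\Oo$ and negative powers of $K$.
Hence $\tcu_b$ is connected.

The abelian variety $P_G(b)$ is isogenous to the identity component of $(\mathrm{Jac}(\tcu_b)\otimes\Lambda)^W$, see \cite{DP} or \cite[Section 3.3]{Beck}.
These identity components form an abelian scheme $\mathcal{P}\to\Bbo$.
The associated polarized $\Q$-VHS $\VH$ of weight $1$ has fibers
\begin{equation*}
\VH_b=(H^1(\tcu_b,\Q)\otimes\tfr_\Q)^W,\qquad F^1=H^0(\tcu_b,K_{\tcu_b}\otimes\tfr)^W .
\end{equation*}
The Hodge norm of $s\in F^1$ is given by $\|s\|^2=\int_{\tcu_b}|s|^2$.

\subsection{Two vector bundles}
Fix $b\in\Bbo$.
Define vector bundles $A\subset E$ of rank $r$ on $\cu$ by
\begin{equation*}
A=(p_*\Oo_{\tcu_b}\otimes\tfr)^W,\qquad E\otimes K=(p_*K_{\tcu_b}\otimes\tfr)^W ,
\end{equation*}
so that $F^1=H^0(E\otimes K)$.
They agree away from $\Br$.
Let $x\in\Br$ and choose a point above it, fixed by the reflection in a root $\alpha$.
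Choose a coordinate $w$ at this point such that $w^2$ is a coordinate at $x$.
Then, near $x$,
\begin{equation}\label{eq:local}
A=\Oo_\cu\cdot w\alpha\oplus(\Oo_\cu\otimes\alpha^\perp),\qquad
E=\Oo_\cu\cdot w^{-1}\alpha\oplus(\Oo_\cu\otimes\alpha^\perp).
\end{equation}
For a local section $s$ of $E$ or $E\otimes K$, let $\ell_x(s)$ be the value at $x$ of the coefficient of $w^{-1}\alpha$.
This linear form is well-defined up to a non-zero factor.
Since $\alpha(\lambda)$ vanishes to first order in $w$, and no other root except $-\alpha$ vanishes, the expression
\begin{equation}\label{eq:eta}
\eta=\sum_{\beta\in\Phi}\frac{\beta}{\beta(\lambda)}=\frac{\grad\Delta(\lambda)}{\Delta(b)}
=\frac{1}{\Delta(b)}\sum_{i=1}^r\frac{\partial\Delta}{\partial u_i}(b)\,\grad u_i(\lambda)
\end{equation}
is a local section of $E$ with $\ell_x(\eta)\neq0$.

\begin{lem}\label{lem:bundles}
The sections $\grad u_i(\lambda)$ give an isomorphism $\bigoplus_iK^{1-d_i}\cong A$, and $(\cdot,\cdot)$ identifies $E$ with $A^\vee$.
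In particular,
\begin{equation*}
H^0(A)=0,\qquad H^0(A\otimes K)=\C\lambda,\qquad H^1(E\otimes K)=0 .
\end{equation*}
\end{lem}
\begin{proof}
The first statement is the base change along $b$ of \ref{A1} in Appendix \ref{app}.
The second one is clear from (\ref{eq:local}).
The formulas follow because $\grad u_1(\lambda)=\lambda$ and $d_i>2$ for $i>1$.
\end{proof}

\subsection{Seiberg--Witten differential and cubic}
For $v\in T_b\Bb=\Bb$, let $s_v=\partial_v\lambda$ be the derivative of $\lambda$ with the point of $\cu$ held fixed.
It is defined away from the zeros of $\Delta(b)$ and satisfies
\begin{equation}\label{eq:sv}
(\grad u_i(\lambda),s_v)=v_i,\qquad i=1,\dots,r.
\end{equation}
For $b\in\Bbo$, Lemma \ref{lem:bundles} shows that $v\mapsto s_v$ is an isomorphism onto $F^1$.
Differentiating periods along cycles that avoid the ramification points gives $\nabla_v\lambda=s_v$ for the Gau\ss--Manin connection $\nabla$.
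Thus
\begin{equation}\label{eq:SW}
T\Bbo\to F^1\VH,\qquad v\mapsto\nabla_v\lambda,
\end{equation}
is an isomorphism, as in \cite{HHP} and \cite[Section 3.6]{Beck}.
It sends the Euler vector field of the $\C^*$-action to $\lambda$.

For a tangent vector $v$ to the base of a family of cameral curves, let $\theta_v:F^1\to\VH_\C/F^1$ be the Kodaira--Spencer map induced by $\nabla_v$.
The polarization turns it into a symmetric bilinear form on $F^1$.
Part a) of the next lemma is a form of the Balduzzi--Pantev formula \cite{Bal} for the cubic of Donagi--Markman \cite{DM}.

\begin{lem}\label{lem:cubic}
Let $b\in\Bbo$.
\begin{enumerate}[label=\alph*)]
\item There are constants $c_x\neq0$ such that
\begin{equation*}
\theta_v(s,s')=\sum_{x\in\Br}c_x\,\ell_x(s_v)\ell_x(s)\ell_x(s'),\qquad v\in T_b\Bb,\quad s,s'\in F^1 .
\end{equation*}
\item In a family of pairs $(\cu,b)$ in which $\cu$ may vary, $\theta_v(\lambda)=0$ if and only if the Kodaira--Spencer class of $\cu$ in the direction $v$ vanishes.
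\end{enumerate}
\end{lem}
\begin{proof}
The Kodaira--Spencer class $\kappa$ of the cameral curve lies in
$H^1(\tcu_b,T_{\tcu_b})^W=H^1(\cu,T_\cu(-\Br))$.
It is the Kodaira--Spencer class of the pointed curve $(\cu,\Br)$.
By Griffiths' description of the derivative of the period map (\cite[Chapter 10]{Voi}), $\theta_v(s,s')$ is a fixed non-zero multiple of the Serre pairing of $\kappa$ with
\begin{equation*}
(s,s')\in H^0(\tcu_b,K_{\tcu_b}^2)^W=H^0(\cu,K^2(\Br)).
\end{equation*}
By (\ref{eq:sv}) for $i=1$, the products $(\lambda,s')$ fill out exactly $H^0(\cu,K^2)$.
This proves b).

If $\cu$ is fixed, the pairing is the sum over $x\in\Br$ of the velocity of $x$ times the polar coefficient of $(s,s')$ at $x$.
By (\ref{eq:local}), this coefficient is a non-zero multiple of $\ell_x(s)\ell_x(s')$.
The velocity is a non-zero multiple of the value at $x$ of $\partial_v\Delta(b)=\Delta(b)\cdot(\eta,s_v)$, hence of $\ell_x(s_v)$.
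\end{proof}

\section{The infinitesimal Torelli theorem}\label{s:inf}
Throughout this section, $b$ is an arbitrary point of $\Bbo$ and $\gamma=g-1$.
The condition $h\geq4$ means that $G$ is not of type $\mathrm{A}_1$ or $\mathrm{A}_2$.

\subsection{Ranks of polar quadrics}
For $s\in F^1$, consider the quadratic form
\begin{equation*}
Q_s=\sum_{x\in\Br}c_x\,\ell_x(s)\,\ell_x^2
\end{equation*}
on $F^1$.
By Lemma \ref{lem:cubic}, we have
\begin{equation}\label{eq:kernel}
\theta_v=Q_{s_v},\qquad\text{and}\qquad \theta_v(s)=0\iff s_v\in\ker Q_s .
\end{equation}
Note that $Q_\lambda=0$.

\begin{prop}\label{p:rank}
Let $s\in F^1\setminus\C\lambda$.
Then $Q_s\neq0$.
If $h\geq4$, then $\rk Q_s\geq4g-6$.
\end{prop}

We prove this in Section \ref{ss:proofrank}.
Combined with (\ref{eq:kernel}), it has the following consequence.

\begin{cor}\label{cor:inf}
The kernel of $v\mapsto\theta_v$ on $T_b\Bb$ is spanned by the Euler vector field.
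The common kernel of the maps $\theta_v$, $v\in T_b\Bb$, is $\C\lambda$.
\end{cor}

\subsection{Two degree bounds}
For $S\subset\Br$, let $A\subset E_S\subset E$ be the sheaf of sections on which $\ell_x$ vanishes for all $x\in\Br\setminus S$.
By (\ref{eq:local}), its dual is $E_{\Br\setminus S}$.

\begin{lem}\label{lem:top}
The projection of $A$ to its last summand $K^{1-h}$ extends to a morphism $E_S\to K^{1-h}(S)$ whose kernel is contained in $A$.
\end{lem}
\begin{proof}
The extension exists because $E_S\subset A(S)$.
At $x\in S$, the quotient $E_S/A$ has length one and is spanned by $\eta$.
The point $b(x)$ is a smooth point of $\{\Delta=0\}$, so $\partial\Delta/\partial u_r$ does not vanish there by \ref{A2}.
By (\ref{eq:eta}), the image of $\eta$ has a pole at $x$.
\end{proof}

\begin{lem}\label{lem:line}
If $h\geq4$, then every line bundle $N\subset E_S$ satisfies $\deg N\leq\frac12|S|-2\gamma$.
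\end{lem}
\begin{proof}
Let $\tilde S$ be the reduced preimage of $S$ in $\tcu_b$ and $M=p^*N^{-1}(\tilde S)$.
Then $\deg M=|W|(\frac12|S|-\deg N)$.
The inclusion of $N$ is a non-zero $W$-invariant section $f$ of $M\otimes\tfr$.
For every root $\beta$, the section $\beta(f)$ of $M$ is non-zero.
Otherwise $f$ would be annihilated by the $W$-orbit of $\beta$, which spans the dual of $\tfr$.
Since $\tcu_b$ is connected, $\prod_{\beta>0}\beta(f)$ is a non-zero section of $M^{|\Phi|/2}$.

Consider a ramification point fixed by the reflection in $\alpha$.
If it is not in $\tilde S$, then $\alpha(f)$ vanishes there by (\ref{eq:local}).
If it is in $\tilde S$, then the value of $f$ as a section of $M\otimes\tfr$ is proportional to $\alpha$.
For $h\geq4$, every root $\alpha$ is orthogonal to some root $\beta$, and then $\beta(f)$ vanishes at this point.
So the product vanishes at all $|W||\Phi|\gamma$ ramification points.
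This gives $\deg M\geq2|W|\gamma$.
\end{proof}

\subsection{Proof of Proposition \ref{p:rank}}\label{ss:proofrank}
Put
\begin{equation*}
S=\{x\in\Br~|~\ell_x(s)\neq0\},\qquad \nu=h^0(E_S).
\end{equation*}
The set $S$ is non-empty by Lemma \ref{lem:bundles}.
Consider the exact sequence
\begin{equation*}
0\to E_{\Br\setminus S}\otimes K\to E\otimes K\to\C^S\to0 .
\end{equation*}
By Serre duality and $H^1(E\otimes K)=0$, the image of $(\ell_x)_{x\in S}:F^1\to\C^S$ has codimension $\nu$.
The form $Q_s$ is the pullback of a non-degenerate form on $\C^S$.
Therefore
\begin{equation}\label{eq:rank1}
\rk Q_s\geq|S|-2\nu .
\end{equation}
An estimate of this kind is familiar for deformations of curves, see \cite{BGAN}.

Suppose that $\nu=0$.
Then $\rk Q_s\geq|S|>0$.
By Lemma \ref{lem:top}, $s$ has a non-zero image in $H^0(K^{2-h}(S))$.
Hence $|S|\geq2(h-2)\gamma$, which is at least $4\gamma$ if $h\geq4$.

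From now on let $\nu>0$.
Let $F\subset E_S$ be the subbundle that is generically generated by the global sections, and let $k\geq1$ be its rank.
The kernel of $H^0(F\otimes K)\to\C^S$ lies in $H^0(A\otimes K)=\C\lambda$.
Thus $|S|-\nu\geq h^0(F\otimes K)-1$, and
\begin{equation}\label{eq:rank2}
\rk Q_s\geq h^0(F\otimes K)-h^0(F)-1 .
\end{equation}
The term $-1$ can be omitted if $\lambda\notin H^0(F\otimes K)$.

A bundle $F''$ that is generically generated by its sections satisfies
\begin{equation}\label{eq:hopf}
h^0(F''\otimes K)\geq h^0(F'')+\gamma\rk F'' .
\end{equation}
Indeed, a full flag in the generic fiber filters $H^0(F'')$, and the graded pieces are non-zero spaces $V_j$ of rational functions.
Hopf's lemma on bilinear maps without zero divisors gives $\dim(V_j\cdot H^0(K))\geq\dim V_j+\gamma$.
Summing over $j$ proves (\ref{eq:hopf}).

Let $F'\subset F$ be the part of the Harder--Narasimhan filtration with slopes $>2\gamma$, and let $k'\leq k$ be its rank.
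Then $H^1(F')=H^1(F'\otimes K)=0$.
We apply Riemann--Roch to $F'$ and (\ref{eq:hopf}) to $F/F'$, and obtain
\begin{equation}\label{eq:rank3}
h^0(F\otimes K)-h^0(F)\geq(k+k')\gamma .
\end{equation}

\emph{The case $h\geq4$.}
We have to show that $\rk Q_s\geq4\gamma-2$.
If $k+k'\geq4$, this follows from (\ref{eq:rank2}) and (\ref{eq:rank3}).
Two possibilities remain.

First let $k'=1$ and $k\leq2$.
Then $F/F'$ is zero or a line bundle of degree at most $2\gamma$, so $h^0(F/F')\leq\gamma+1$.
Lemma \ref{lem:line} gives
\begin{equation*}
\nu\leq(\deg F'-\gamma)+(\gamma+1)\leq\tfrac12|S|-2\gamma+1 ,
\end{equation*}
and we conclude by (\ref{eq:rank1}).

Next let $k'=0$ and $k\leq3$.
All Harder--Narasimhan slopes of $F$ lie in $[0,2\gamma]$.
A semistable bundle with such a slope satisfies Clifford's inequality $h^0\leq\frac12\deg+\rk$ (\cite[Theorem 2.1]{BGN}).
Hence $\nu\leq\frac12\deg F+k\leq3\gamma+3$.
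If $\nu=3\gamma+3$, then $k=3$ and $\deg F=6\gamma$.
Riemann--Roch gives $h^0(F\otimes K)\geq9\gamma$, and (\ref{eq:rank2}) gives $\rk Q_s\geq6\gamma-4\geq4\gamma-2$.
Now assume $\nu\leq3\gamma+2$.
By Lemmas \ref{lem:top} and \ref{lem:bundles}, the line bundle $K^{1-h}(S)$ has at least $\nu$ independent sections.
Its degree is at most $|S|-6\gamma$.
By Clifford's theorem and Riemann--Roch, this degree is at least $\min(2\nu-2,\nu+\gamma)$.
Hence
\begin{equation*}
|S|-2\nu\geq\min(6\gamma-2,\,7\gamma-\nu)\geq4\gamma-2 .
\end{equation*}

\emph{The case $h\leq3$.}
By (\ref{eq:rank2}) and (\ref{eq:rank3}), we have $Q_s\neq0$ unless $g=2$ and $k=1$.
Assume that these equalities hold.

In type $\mathrm{A}_2$, the section $b$ avoids the origin of $\tfr/W$, which is a singular point of $\{\Delta=0\}$.
By (\ref{eq:local}), $\lambda$ therefore embeds $K^{-1}$ as a subbundle of $E$.
This subbundle has no sections, so it is not $F$.
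Hence $\lambda\notin H^0(F\otimes K)$, and $\rk Q_s\geq1$.

In type $\mathrm{A}_1$, the hyperelliptic involution acts trivially on $\Bb=H^0(K^2)$, and $\Br$ consists of two conjugate pairs.
Conjugate points contribute the same term to the formula in Lemma \ref{lem:cubic}.
If $x$ and $y$ represent the two pairs, then
$Q_s=2c_x\ell_x(s)\ell_x^2+2c_y\ell_y(s)\ell_y^2$.
This is non-zero because $\ell_x$ and $\ell_y$ are coordinates on $F^1/\C\lambda$.
\qed

\section{Periods in codimension one}\label{s:local}
By (\ref{eq:SW}), the periods of $\lambda$ contain a system of local coordinates at each point of $\Bbo$.
In this section we extend this fact to the general points of the divisors in $\Bb\setminus\Bbo$.

\subsection{Double zeros of the discriminant}
The \emph{rank} of a point of $\tfr/W$ is the rank of the stabilizer of a preimage in $\tfr$.
The points of rank $k$ have codimension $k$, and $\{\Delta=0\}$ has multiplicity $k$ at them, see \ref{A2}.
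Let $\Bb_h=H^0(K^h)$ be the last summand of $\Bb$.
The bundle $K^h$ is very ample unless $h=g=2$.

\begin{lem}\label{lem:codim}
The set of $(x,b)\in\cu\times\Bb$ with $\ord_x\Delta(b)\geq3$ has dimension at most $n-2$.
\end{lem}
\begin{proof}
Each $H^0(K^{d_i})$ has dimension at least three.
So for all but finitely many $x$, the $2$-jet of $b$ at $x$ can be prescribed freely.
For such $x$, the condition $\ord_x\Delta(b)\geq3$ has codimension at least three.
This is clear if $b(x)$ has rank one or rank at least three.
If $b(x)$ has rank two, then the derivative of $b$ must in addition lie in the tangent cone of $\{\Delta=0\}$.

For each remaining $x$, it suffices to show that the codimension is at least two.
The value $b(x)$ can still be prescribed freely, so we may assume that it has rank one.
Then $\partial\Delta/\partial u_r\neq0$ at $b(x)$.
If $K^h$ is very ample, adding a general element of $H^0(K^h(-x))$ to $b$ makes the zero at $x$ simple.
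If $h=g=2$, a general element of $H^0(K^2(-x))$ vanishes at $x$ to order at most two.
\end{proof}

Hence, for a general point $b$ of any prime divisor of $\Bb$, all zeros of $\Delta(b)$ have order at most two.

\begin{dfn}
A double zero $x$ of $\Delta(b)$ is a \emph{tangency} if $b(x)$ has rank one, and a \emph{crossing} if $b(x)$ has rank two.
A prime divisor of $\Bb$ is \emph{degenerate} if its general point has a tangency.
\end{dfn}

\subsection{Local monodromy and periods}

\begin{prop}\label{p:local}
Assume that all zeros of $\Delta(b_0)$ have order at most two.
Then there are a ball $U$ around $b_0$ and a morphism $\res:\VH_{|U\cap\Bbo}\to V_0$ to a constant local system with the following properties:
\begin{enumerate}[label=\roman*)]
\item the map $a=\res(\lambda)$ extends to an injective holomorphic map $U\to V_0\otimes\C$;
\item every monodromy transformation of $\VH_{|U\cap\Bbo}$ is unipotent;
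\item the functions $\|s_v\|$, $v\in\Bb$, are all bounded near $b_0$ if and only if $b_0$ has no tangency.
\end{enumerate}
\end{prop}
\begin{proof}
Choose small disjoint open discs $D_x$ around the zeros $x$ of $\Delta(b_0)$, and let $\cu_0$ be their complement.
For $b$ in a small ball $U$, the cameral curves form a topologically trivial family of unramified coverings $\tcu_0\to\cu_0$.
Put $V_0=(H^1(\tcu_0,\Q)\otimes\tfr_\Q)^W$ and let $\res$ be the restriction map.
The class $a(b)$ of $\lambda_b$ on $\tcu_0$ is holomorphic on all of $U$.

We first determine the poles of $s_v$ on the normalization of $\tcu_{b_0}$.
There are none over simple zeros.
Let $\tau$ be a coordinate at a double zero $x$.
Near $b_0(x)$, the quotient $\tfr/W$ agrees with the quotient by the stabilizer.
The component of $s_v$ along the fixed space of the stabilizer is therefore regular.

At a tangency, the remaining component of $\lambda$ is $z\,d\tau$, where $z^2$ is a unit times $\Delta$.
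So $z$ has a simple zero, and $\partial_vz=\partial_v(z^2)/2z$ has at most a simple pole.
The pole occurs for every $v$ with $d\Delta(v(x))\neq0$.

At a crossing, the stabilizer is dihedral of order $2m$ with $m\geq2$.
In suitable coordinates $z_1,z_2$ on the plane of its roots, its invariants are $z_1z_2$ and $z_1^m+z_2^m$, and $\Delta$ is a unit times $(z_1^m-z_2^m)^2$.
Thus $z_1^m-z_2^m$ vanishes to order exactly one in $\tau$.
It follows that both $z_j$ are $O(|\tau|^{1/m})$, and that one of them has order exactly $1/m$.
The Jacobian determinant of the two invariants is $-m(z_1^m-z_2^m)$.
Cramer's rule gives $\partial_vz_j=O(|\tau|^{1/m-1})$.
So $s_v$ is square integrable near the points over $x$, hence holomorphic there.

i) Suppose that $\partial_va=0$ at $b_0$.
Then $s_v$ has at most simple poles, and all its periods and residues vanish.
Hence $s_v=0$, and $v=0$ by (\ref{eq:sv}).
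So $a$ is an immersion at $b_0$, and we shrink $U$ to make it injective.

ii) Let $b\in U\cap\Bbo$ and $\mathcal{L}=(p_*\tfr_\Q)^W$, so that $\VH_b=H^1(\cu,\mathcal{L})$.
The kernel $V_1$ of $\res$ is the image of $\bigoplus_xH^1_c(D_x,\mathcal{L})$.
The disc $D_x$ contains $k_x\in\{1,2\}$ branch points.
Let $\rho_x\geq1$ be the rank of the reflection group generated by their monodromies.
We have $H^0_c(D_x,\mathcal{L})=0$ and $\dim H^2_c(D_x,\mathcal{L})=r-\rho_x$, and the Euler characteristic is $r-k_x$.
Therefore
\begin{equation}\label{eq:h1c}
\dim H^1_c(D_x,\mathcal{L})=k_x-\rho_x\leq1 .
\end{equation}
The polarization is alternating and the discs are disjoint, so $V_1$ is isotropic.
A monodromy transformation $T$ satisfies $\mathrm{im}(T-1)\subset V_1$.
As $T$ is symplectic, it is the identity on $V_1^\perp\supset V_1$.
Hence $(T-1)^2=0$.

iii) If $b_0$ has a tangency, then some $s_v$ has a pole at $b_0$.
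By Fatou's lemma, $\|s_v\|\to\infty$ as $b\to b_0$.
Now suppose that $b_0$ has no tangency.
At a crossing, one of the $z_j$ has order $1/m$, so the monodromy along the boundary of $D_x$ is non-trivial.
The two reflections are then distinct and $\rho_x=2$.
By (\ref{eq:h1c}), $\res$ is injective.
So $\VH$ and its polarization are constant on $U\cap\Bbo$.
Then $\|s_v\|^2$ is the value of a constant Hermitian form on $\partial_va$, which is bounded near $b_0$.
\end{proof}

\section{Isomorphism of Hitchin bases}\label{s:iso}
In this section both $(\cu,G)$ and $(\cu',G')$ are fixed.
We consider a smooth irreducible variety $Z$ together with
\begin{equation}\label{eq:data}
\pi:Z\to\Bbo\ \text{\'etale},\qquad \pi':Z\to\Bb'^\circ,\qquad \Psi:\pi^*\VH\xrightarrow{\ \cong\ }\pi'^*\VH',
\end{equation}
where $\Psi$ is induced by an isogeny of abelian schemes.
In particular, $n=n'$.
We do not assume that $\Psi$ respects the polarizations.
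Our aim is to show that $\pi(z)$ and $\pi'(z)$ define equivalent triples.
There are two steps:
\begin{enumerate}[label=\Roman*)]
\item Up to scaling, $\pi'$ is the composition of $\pi$ with an isomorphism $\varphi:\Bb\to\Bb'$.
\item The isomorphism $\varphi$ is induced by a pair $(\sigma,\psi)$ as in (\ref{eq:equiv}).
\end{enumerate}

\subsection{From correspondences to isomorphisms}\label{ss:corr}

\begin{prop}\label{p:corr}
There are a morphism $f:Z\to\C^*$ and a $\C^*$-equivariant isomorphism $\varphi:\Bb\to\Bb'$ with $f\cdot\pi'=\varphi\circ\pi$.
Moreover, $\varphi$ matches the degenerate divisors of $\Bb$ with those of $\Bb'$.
\end{prop}
\begin{proof}
The section $\Psi^{-1}(\lambda')$ is annihilated by all Kodaira--Spencer maps.
By Corollary \ref{cor:inf}, we have $\Psi(\lambda)=f\lambda'$ for a nowhere vanishing regular function $f$.
Replacing $\pi'$ by $f\cdot\pi'$, we may assume that
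\begin{equation}\label{eq:match}
\Psi(\lambda)=\lambda' .
\end{equation}
Differentiating this equation and using (\ref{eq:SW}), we see that $\pi'$ is \'etale as well.

The two polarizations of $\pi^*\VH$ differ by an endomorphism of this VHS that is positive and self-adjoint.
Being flat, it has constant eigenvalues.
So there is a constant $C>0$ with
\begin{equation}\label{eq:norms}
C^{-1}\|s\|\leq\|\Psi(s)\|\leq C\|s\|
\end{equation}
for all $s\in F^1$, over all points of $Z$.

The $W$-invariant Hermitian norm on $\tfr$ descends to a continuous function on $\tfr/W$.
Hence $b\mapsto\|\lambda_b\|$ extends continuously to $\Bb$.
The extension is homogeneous of degree one and positive away from the origin, so it is proper.
Let $\Gamma\subset\Bb\times\Bb'$ be the closure of the image of $Z$.
By (\ref{eq:match}) and (\ref{eq:norms}), both projections of $\Gamma$ are proper.
Since $\Gamma$ is affine, they are finite.
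Let $\bar Z$ be the normalization of $\Gamma$ in the function field of $Z$.
It contains $Z$ as an open subset, and $\pi$ and $\pi'$ extend to finite surjective maps from $\bar Z$ to $\Bb$ and $\Bb'$.

Let $\zeta$ be a general point of a prime divisor of $\bar Z$.
Then $\pi(\zeta)$ and $\pi'(\zeta)$ are general points of prime divisors, so Proposition \ref{p:local} applies to both.
In local coordinates at $\zeta$, we have
\begin{equation*}
\pi(w_1,\dots,w_n)=(w_1^e,w_2,\dots,w_n)
\end{equation*}
for some $e\geq1$.
Let $T$ be the monodromy of $\VH$ around the image of $\{w_1=0\}$.
The flat morphism $\res'\circ\Psi:\pi^*\VH\to V_0'$ is defined on $\{w_1\neq0\}$, so it is invariant under $T^e$.
As $T$ is unipotent, $T^e-1$ and $T-1$ have the same image.
Hence $\res'\circ\Psi$ is invariant under $T$.
It follows that
\begin{equation*}
a'\circ\pi'=\res'(\Psi(\lambda))
\end{equation*}
is a function of $(w_1^e,w_2,\dots,w_n)$.
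Since $a'$ is injective, the same is true for $\pi'$.
The corresponding branch of $\Gamma$ is therefore a graph over a neighborhood of $\pi(\zeta)$.

We have shown that the normalization of $\Gamma$ is unramified over $\Bb$ in codimension one.
By purity of the branch locus, it is a connected finite \'etale covering of an affine space, so it is isomorphic to $\Bb$.
The same argument applies to $\Bb'$.
Thus $\Gamma$ is the graph of an isomorphism $\varphi$.

The Euler vector field is the unique vector field $v$ with $\nabla_v\lambda=\lambda$.
By (\ref{eq:match}) it is preserved, so $\varphi$ is equivariant.
Finally, (\ref{eq:norms}) shows that $\varphi$ distorts the metric $v\mapsto\|s_v\|$ by at most the factor $C$.
By Proposition \ref{p:local} iii), the degenerate divisors are exactly those along which this metric is unbounded.
\end{proof}

\subsection{Reconstruction of the curve and the Weyl group}\label{ss:reconstruct}

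\begin{prop}\label{p:reconstruct}
Let $\varphi:\Bb\to\Bb'$ be a $\C^*$-equivariant isomorphism that matches the degenerate divisors.
Then there are an isomorphism $\sigma:\cu\to\cu'$ and a linear isomorphism $\psi:\tfr\to\tfr'$ with $\psi W\psi^{-1}=W'$ such that $\sigma^*\varphi(b)=\psi(b)$ for all $b\in\Bb$.
\end{prop}
\begin{proof}
The derivative of $\varphi$ at the origin preserves weights.
Hence $h=h'$.
The top weight spaces have dimensions $(2h-1)(g-1)$ and $(2h-1)(g'-1)$, so $g=g'$.
By homogeneity, the coordinates of top weight enter $\varphi$ only linearly.
So there is a linear isomorphism $L:\Bb_h\to\Bb'_h$ with
\begin{equation}\label{eq:translate}
\varphi(b+v)=\varphi(b)+Lv,\qquad b\in\Bb,\quad v\in\Bb_h .
\end{equation}

Suppose that $h=g=2$.
Then $\varphi=L$ and $\Bb=\mathrm{Sym}^2H^0(K)$.
In the plane $\mathbb{P}(\Bb)$, the degenerate divisors are the conic of squares and its tangent lines at the six branch points of the hyperelliptic map.
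So $L$ restricts to an isomorphism of conics that matches these points.
This isomorphism lifts to the curves and determines $L$ up to a scalar, which proves the claim.

From now on $K^h$ is very ample.
Let
\begin{equation*}
I=\{(x,b)\in\cu\times\Bb~|~b(x)\text{ has rank one and }\ord_x\Delta(b)\geq2\}.
\end{equation*}
The derivative $\partial\Delta/\partial u_r$ does not vanish at points of rank one, and $\Bb_h$ surjects onto the $1$-jets at every point.
Hence $I$ is smooth over $\cu$, with fibers $I_x$ of pure dimension $n-2$.
By Lemma \ref{lem:codim}, the order is exactly two on a dense open subset of $I$.
So each component of $I$ maps generically finitely to $\Bb$, and the closures of the images are exactly the degenerate divisors.

Let $(x,b)$ be a general point of a component of $I$.
Differentiate the equation $\Delta(b)(x)=0$ along $I$.
The derivative with respect to $x$ vanishes on $I$.
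So the tangent hyperplane of the degenerate divisor at $b$ is
\begin{equation*}
\{v\in\Bb~|~d\Delta_{b(x)}(v(x))=0\}.
\end{equation*}
Its intersection with $\Bb_h$ is $H^0(K^h(-x))$.
The point $\varphi(b)$ is general in a degenerate divisor of $\Bb'$.
By (\ref{eq:translate}), there is therefore a point $x'\in\cu'$ with
\begin{equation}\label{eq:xprime}
(x',\varphi(b))\in I',\qquad L\big(H^0(K^h(-x))\big)=H^0(K'^h(-x')).
\end{equation}
Hence $L$ identifies the $h$-canonical models of $\cu$ and $\cu'$.
Up to a scalar, it is induced by an isomorphism of the curves.
After composing $\varphi$ with this isomorphism and a scaling, we may assume that $\cu=\cu'$ and $L=\mathrm{id}$.
Then $x'=x$ in (\ref{eq:xprime}).

Fix a general point $x\in\cu$ and trivialize $K$ at $x$.
Let $H_x\subset\Bb$ be the hypersurface $\Delta(b)(x)=0$.
By (\ref{eq:xprime}) and continuity, $\varphi(I_x)\subset H'_x$.
A general point of any component of $H_x$ can be moved into $I_x$ by adding an element of $H^0(K^h(-x))$.
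These translations preserve $H'_x$.
So (\ref{eq:translate}) gives $\varphi(H_x)\subset H'_x$, and equality holds by symmetry.

Both $\Delta(b)(x)$ and $\Delta'(\varphi(b))(x)$ are reduced polynomials in $b$, because evaluation at $x$ is a linear surjection.
They have the same zeros, so they are proportional.
Their restrictions to $v\in\Bb_h$ are $v(x)^r$ and $v(x)^{r'}$.
Hence $r=r'$ and the two polynomials are equal.
Using (\ref{eq:translate}) once more, we obtain
\begin{equation*}
\Delta'\big(\varphi(b)(x)+t e_r\big)=\Delta\big(b(x)+te_r\big),\qquad t\in\C,
\end{equation*}
where $e_r$ is the last coordinate vector.
By Lemma \ref{lem:LL}, the value $b(x)$ leaves only finitely many possibilities for $\varphi(b)(x)$.
The fibers of $b\mapsto b(x)$ are connected, so
\begin{equation*}
\varphi(b)(x)=\bar\psi_x(b(x))
\end{equation*}
for a $\C^*$-equivariant morphism $\bar\psi_x:\tfr/W\to\tfr'/W'$ with $\Delta'\circ\bar\psi_x=\Delta$.
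The same argument for $\varphi^{-1}$ shows that $\bar\psi_x$ is an isomorphism.

By Lemma \ref{lem:lift}, there are only finitely many such isomorphisms, and each is induced by a linear map $\psi$ with $\psi W\psi^{-1}=W'$.
One of them occurs for infinitely many $x$.
For every $b$, the sections $\varphi(b)$ and $\psi(b)$ then agree at infinitely many points, so they are equal.
\end{proof}

\section{Isogenies and Langlands duality}\label{s:final}

\subsection{Varying the curve}
Fix $G'$ and a genus $g'$.
Let $\mathcal{M}$ be the fine moduli space of curves of genus $g'$ with a level three structure.
Let $\mathcal{B}'\to\mathcal{M}$ be the family with fibers $\Bbo(\cu',G')$.
The abelian schemes $\mathcal{P}'$, the VHS $\VH'$ and the section $\lambda'$ are defined over $\mathcal{B}'$.

\begin{prop}\label{p:constant}
Assume that $g'\geq4$ and $h'\geq4$.
Let $(Z,\pi,\pi',\Psi)$ be as in (\ref{eq:data}), except that $\pi'$ maps to $\mathcal{B}'$.
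Then the composition $\mu:Z\to\mathcal{B}'\to\mathcal{M}$ is constant.
\end{prop}
\begin{proof}
We identify the two VHS by $\Psi$.
Let $z\in Z$ be general and $\pi'(z)=(\cu',b')$.
By generic smoothness, $T_0=\ker d\mu_z$ is the tangent space of the fiber of $\mu$.
Its codimension is at most $3g'-3$.
By Corollary \ref{cor:inf} for $(\cu,G)$, the maps $\theta_v$, $v\in T_zZ$, form a space of dimension $n-1$, and all of them annihilate $\lambda$.
Hence $\Theta=\{\theta_v~|~v\in T_0\}$ satisfies
\begin{equation*}
\dim\Theta\geq n-1-(3g'-3).
\end{equation*}

The fiber of $\mu$ through $z$ maps to $\Bbo(\cu',G')$.
So each element of $\Theta$ is a Kodaira--Spencer map $\theta'_w$, $w\in T_{b'}\Bb(\cu',G')$, of the second Hitchin system, and it annihilates $\lambda$.
By (\ref{eq:kernel}), the vectors $w$ with $\theta'_w(\lambda)=0$ form a space of dimension $n-\rk Q'_\lambda$.
This space contains the Euler vector, for which $\theta'_w=0$.
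Therefore
\begin{equation*}
\dim\Theta\leq n-1-\rk Q'_\lambda .
\end{equation*}
It follows that $\rk Q'_\lambda\leq3g'-3<4g'-6$.
Proposition \ref{p:rank} holds at every point of $\Bbo(\cu',G')$, and it yields $\lambda\in\C\lambda'$.
Thus $\theta_v(\lambda')=0$ for all $v\in T_zZ$.
By Lemma \ref{lem:cubic} b), we have $d\mu_z=0$.
\end{proof}

\subsection{The Torelli theorems}

\begin{thm}\label{thm:main}
Let $\cu$ be a curve of genus at least two and $G$ a simple complex Lie group.
Let $\mathcal{T}$ be one of the following collections of triples $(\cu',G',b')$ with $b'\in\Bbo(\cu',G')$:
\begin{enumerate}[label=\alph*)]
\item all triples with a given curve $\cu'$ of genus at least two and a given simple group $G'$;
\item all triples in which $\cu'$ has genus at least four and $G'$ is simple and not of type $\mathrm{A}_1$ or $\mathrm{A}_2$.
\end{enumerate}
Then a very general $b\in\Bb(\cu,G)$ has the following property.
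For every triple in $\mathcal{T}$, the abelian varieties $P_G(b)$ and $P_{G'}(b')$ are isogenous if and only if $(\cu,G,b)$ and $(\cu',G',b')$ are equivalent.
\end{thm}
\begin{proof}
An equivalence identifies the Weyl groups and the cameral curves.
The representations $\tfr_\Q$ and $\tfr'_\Q$ are then isomorphic over $\C$, hence over $\Q$.
So $\VH_b\cong\VH'_{b'}$ as rational Hodge structures, and the fibers are isogenous.

For the converse, put $\mathcal{B}'=\Bbo(\cu',G')$ in case a).
In case b), there are only countably many choices of $(g',G')$.
We may therefore fix one and take $\mathcal{B}'$ as in the previous subsection.
The isogenies between the fibers of $\mathcal{P}$ and $\mathcal{P}'$ are parametrized by a countable union of schemes $Y$ of finite type over $\Bbo\times\mathcal{B}'$.

Let $Y_0\subset Y$ be the set of points where the two triples are not equivalent.
It is constructible, because the pairs $(\sigma,\psi)$ in (\ref{eq:equiv}) are parametrized by a scheme of finite type.
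Suppose that $Y_0$ dominates $\Bb$.
Then it contains a smooth irreducible locally closed subvariety $Z$ that is \'etale over $\Bbo$.
In case b), the curve $\cu'$ is constant along $Z$ by Proposition \ref{p:constant}.
So in both cases we are in the situation (\ref{eq:data}).
By Propositions \ref{p:corr} and \ref{p:reconstruct}, the two triples are equivalent at every point of $Z$.
This contradicts $Z\subset Y_0$.

Hence the image of each $Y_0$ lies in a proper closed subvariety of $\Bb$.
Every $b\in\Bbo$ outside these countably many subvarieties has the stated property.
\end{proof}

\begin{cor}\label{cor:period}
Let $\cu$ be a curve of genus at least two and $G$ a simple complex Lie group.
The period map of the family $P_G(b)$ is an immersion on the orbifold $\Bbo/\C^*$.
Its fiber through a general point lies in one orbit of $\Aut(\cu)\times N(W)/\C^*W$.
\end{cor}
\begin{proof}
The first statement is Corollary \ref{cor:inf}.
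The second one holds at very general points by Theorem \ref{thm:main} a) with $(\cu',G')=(\cu,G)$.
The set of points where it fails is constructible, so it lies in a proper closed subvariety.
\end{proof}

\begin{rem}
In types $\mathrm{B}_2$, $\mathrm{F}_4$ and $\mathrm{G}_2$, the non-trivial element of $N(W)/\C^*W$ interchanges the directions of long and short roots.
It is not induced by an automorphism of $G$.
It gives the self-map of the Hitchin base that occurs in Langlands duality for these types (\cite{DP}, \cite{HitG2}).
\end{rem}

\appendix
\section{Discriminants of Weyl groups}\label{app}
Let $W$ be an irreducible Weyl group of rank $r$ with basic invariants $u_1,\dots,u_r$ of degrees $d_1\leq\dots\leq d_r$.
We use the $u_i$ as coordinates on $\tfr/W$ and write $e_r$ for the last coordinate vector.
The product of all roots is a reduced polynomial in the $u_i$.
We need the following known facts.
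\begin{enumerate}[label=(A\arabic*)]
\item\label{A1}
The smallest degree is $2$ and the largest is the Coxeter number $h$.
Each of them occurs once.
The $W$-equivariant polynomial maps $\tfr\to\tfr$ form a free $\C[\tfr]^W$-module with basis $\grad u_1,\dots,\grad u_r$ (\cite{Sol}).
\item\label{A2}
A scalar multiple $\Delta$ of the product of all roots is monic of degree $r$ in $u_r$ (\cite{Sai}).
For $c\in\tfr/W$, the following three numbers are equal: the order of $t\mapsto\Delta(c+te_r)$ at $t=0$, the multiplicity of $\{\Delta=0\}$ at $c$, and the rank of the stabilizer of a preimage of $c$ (\cite[Section 5]{Bes}).
In particular, $\partial\Delta/\partial u_r$ does not vanish at any smooth point of $\{\Delta=0\}$.
\end{enumerate}
The next statement is a form of the finiteness of the Lyashko--Looijenga map.

\begin{applem}\label{lem:LL}
The map that sends $c\in\tfr/W$ to the polynomial $\Delta(c+te_r)\in\C[t]$ has finite fibers.
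\end{applem}
\begin{proof}
The non-leading coefficients are weighted homogeneous of positive degree in $c$.
So it suffices to show that they vanish simultaneously only at the origin.
If $\Delta(c+te_r)=t^r$, then the stabilizer has rank $r$ by \ref{A2}, and hence $c=0$.
\end{proof}

\begin{applem}\label{lem:lift}
Let $\bar\psi:\tfr/W\to\tfr'/W'$ be a $\C^*$-equivariant isomorphism with $\Delta'\circ\bar\psi=\Delta$.
Then $\bar\psi$ is induced by a linear isomorphism $\psi:\tfr\to\tfr'$ with $\psi W\psi^{-1}=W'$.
There are only finitely many such $\bar\psi$.
\end{applem}
\begin{proof}
Via $\bar\psi$, both $\tfr$ and $\tfr'$ are Galois coverings of $\tfr'/W'$, branched with index two along the same hypersurface.
A component of their normalized fiber product is unramified in codimension one over both.
By purity, it is isomorphic to both.
This gives an isomorphism $\psi$ over $\bar\psi$, which conjugates the groups of deck transformations.
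For $c\in\C^*$, the map $y\mapsto c^{-1}\psi(cy)$ is another lift of $\bar\psi$.
By continuity it equals $\psi$, so $\psi$ is linear.

By Schur's lemma, the induced isomorphism $W\cong W'$ determines $\psi$ up to a scalar.
The equation $\Delta'\circ\psi=\Delta$ leaves finitely many choices for this scalar.
\end{proof}

The group $N(W)$ is generated by $W$, the scalars and the automorphisms of the Coxeter graph.
A graph automorphism lies in $\C^*W$ exactly if it is trivial or equal to $-w_0$, where $w_0$ is the longest element.
This gives the groups that appear in Corollary \ref{cor:period}:
\begin{equation}\label{eq:table}
\begin{array}{c|c}
\text{type of }G & N(W)/\C^*W\\ \hline
\mathrm{A}_r,\ \ \mathrm{B}_r,\mathrm{C}_r\ (r\geq3),\ \ \mathrm{D}_r\ (r\geq5\text{ odd}),\ \ \mathrm{E}_6,\mathrm{E}_7,\mathrm{E}_8 & 1\\
\mathrm{B}_2,\ \ \mathrm{D}_r\ (r\geq6\text{ even}),\ \ \mathrm{F}_4,\ \ \mathrm{G}_2 & \Z/2\Z\\
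\mathrm{D}_4 & S_3
\end{array}
\end{equation}

\end{document}
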